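# Sharp rates in the stability theorem for continuous-time causal and bicausal optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Lim proved by compactness that continuous-time causal and bicausal transport values are stable under vanishing time shifts of the filtrations. We make this theorem quantitative, with the optimal exponent. For Itô diffusions with Lipschitz coefficients, in any dimension and without ellipticity, a time shift of size $h$ changes the value by $O(\sqrt h)$ for all $L^2$-Lipschitz costs. In the uniform norm one logarithm is lost. For equations driven by fractional Brownian motion with $H\le 1/2$, the optimal exponent is $H$. No monotonicity or knowledge of the optimizer is needed. The key is an exact one-step statement: after convolution with one fixed density, every coupling of two Gaussian vectors is the time-one law of a bicausal pair of Brownian motions. We also remove the time shifts from the causal stability theorem when one limit has a Brownian filtration.

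## 1. Introduction

### 1.1 Setting

Time runs over $[0,1]$. A *filtered process* $\mathbb X=(\Omega,\mathbf F,P,X)$ is a filtered probability space, with $(\Omega,\mathcal F_1)$ standard Borel, together with a continuous adapted $\mathbb R^m$-valued process. Measurability is understood modulo null sets. Let $\mathbb Y$ be a second filtered process, with filtration $\mathbf G$.

A coupling of the two spaces is *causal* if, for every $t$, the $\sigma$-fields $\mathcal G_t$ and $\mathcal F_1$ are conditionally independent given $\mathcal F_t$. It is *bicausal* if this holds in both directions. A *time shift* is a nondecreasing map $\tau:[0,1]\to[0,1]$ with $\tau(t)\ge t$. We write $|\tau|=\sup_t(\tau(t)-t)$. A coupling is *$\tau$-(bi)causal* if it is (bi)causal for $\mathbf F\circ\tau$ and $\mathbf G\circ\tau$.

On paths, $\|\cdot\|$ is either the uniform norm or the $L^2(\kappa)$ seminorm of a probability measure $\kappa$ on $[0,1]$. The second choice covers running and terminal costs. Pairs of paths carry the distance $\|x-x'\|+\|y-y'\|$.

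For $\bullet\in\{\mathrm c,\mathrm{bc}\}$, let $\mathcal C^\tau_\bullet(\mathbb X,\mathbb Y)$ be the set of laws of $(X,Y)$ under $\tau$-causal, respectively $\tau$-bicausal, couplings. Put
$$
\mathcal T^\tau_\bullet(\mathbb X,\mathbb Y;c)=\inf_{\gamma\in\mathcal C^\tau_\bullet}\int c\,d\gamma,\qquad
\mathcal{AW}^\tau_p(\mathbb X,\mathbb Y)=\inf_{\gamma\in\mathcal C^\tau_{\rm bc}}\Big(\int\|x-y\|^pd\gamma\Big)^{1/p}.
$$
We omit $\tau$ when it is the identity. Let $\mathcal D_p$ be the Hausdorff distance between sets of laws induced by the ordinary $p$-Wasserstein distance.

Extend each filtration by the trivial $\sigma$-field for $t<0$ and by its terminal value for $t>1$. A coupling has *lag* $s\in\mathbb R$ if $\mathcal G_t$ and $\mathcal F_1$ are conditionally independent given $\mathcal F_{t+s}$ for all $t$. The relaxed distance $\widetilde{\mathcal{AW}}_p$ of [BBPSZ] is the infimum of $\varepsilon+(E\|X-Y\|^p)^{1/p}$ over $\varepsilon\ge0$ and couplings with lag $\varepsilon$ in both directions. *Adapted weak convergence* is convergence in this distance with $\|\cdot\|_\infty\wedge1$ in place of $\|\cdot\|$.

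### 1.2 Previous results

Eckstein and Pammer [EP] proved stability in discrete time. In continuous time, Jiang and Lim [JL, Theorem 4.2] proved the following. Suppose that the limit filtrations are right-continuous, that $|\tau_n|\to0$, and that $\mathcal{AW}_1^{\tau_n}(\mathbb X^n,\mathbb X)$ and $\mathcal{AW}_1^{\tau_n}(\mathbb Y^n,\mathbb Y)$ tend to zero for a bounded path metric. Suppose also:

**(C)** $c_n,c\ge0$ are continuous, $c_n\to c$ uniformly on compact sets, and $c_n(x,y)\le a_n(x)+b_n(y)$, where $a_n(X^n)$ and $b_n(Y^n)$ are uniformly integrable.

Then $\mathcal T_\bullet^{\tau_n}(\mathbb X^n,\mathbb Y^n;c_n)\to\mathcal T_\bullet(\mathbb X,\mathbb Y;c)$. They deduce the convergence of discrete-time approximations [JL, Theorem 5.1]. Their proof uses compactness and gives no rate.

To my knowledge, error bounds for such values were available only when the optimizer is explicit. The main example is scalar SDEs with costs for which the synchronous coupling is optimal [BKR, HR]. The rates in [BBPSZ, HY] concern the approximation of a single process in $\widetilde{\mathcal{AW}}_p$.

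Bicausal transport between diffusions is a degenerate control problem for the correlation of the drivers [BT]. For other discretizations of control problems, the known orders include $1/8-\epsilon$ for path-dependent $G$-expectations [Do] and $1/4$ for piecewise constant policies in Markovian problems [JPR].

### 1.3 New results

Call $\mathbb X$ *Brownian* if it is defined on $d$-dimensional Wiener space, with the filtration of the coordinate process $B$. Call it *regular of order $\alpha$* if it is Brownian and of one of the following two types.

**(I)** $dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dB_t$ and $X_0=x_0$, where
$$|b(t,x)-b(s,y)|+|\sigma(t,x)-\sigma(s,y)|\le K\big(|x-y|+|t-s|^{1/2}\big).$$
Here $\alpha=1/2$.

**(F)** $X=\Psi(Z)$, where $\Psi$ is non-anticipative and Lipschitz for the uniform norm, and $Z_t=\int_0^tk_H(t,s)\,dB_s$ is fractional Brownian motion in its Molchan–Golosov representation, $H\in(0,1)$. Here $\alpha=\min(H,1-H)$.

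Type (F) contains the scalar fractional SDEs of [JL] with $\inf\sigma>0$; see Section 6. Set
$$
r_{\mathbb X}(h)=\begin{cases}\sqrt h&\text{for type (I) and the }L^2(\kappa)\text{ seminorm},\\ h^\alpha\log(2/h)&\text{otherwise},\end{cases}
\qquad r=r_{\mathbb X}+r_{\mathbb Y}.
$$

**Theorem 1 (quantitative stability).** *Let $\mathbb X,\mathbb Y$ be regular and $1\le p<\infty$. There is a constant $C$, depending only on $p,\mathbb X,\mathbb Y$, with the following property. For all filtered processes $\mathbb X',\mathbb Y'$, all $h\in(0,1]$, all time shifts with $|\tau|\le h$, and $\bullet\in\{\mathrm c,\mathrm{bc}\}$,*
$$
\mathcal D_p\big(\mathcal C^\tau_\bullet(\mathbb X',\mathbb Y'),\mathcal C_\bullet(\mathbb X,\mathbb Y)\big)\le \mathcal{AW}_p^\tau(\mathbb X',\mathbb X)+\mathcal{AW}_p^\tau(\mathbb Y',\mathbb Y)+C\,r(h).
$$
*In particular, if $c$ is $L$-Lipschitz and $c'$ is Borel, then*
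$$
\big|\mathcal T^\tau_\bullet(\mathbb X',\mathbb Y';c')-\mathcal T_\bullet(\mathbb X,\mathbb Y;c)\big|\le\sup|c'-c|+L\big(\mathcal{AW}_1^\tau(\mathbb X',\mathbb X)+\mathcal{AW}_1^\tau(\mathbb Y',\mathbb Y)+C\,r(h)\big).
$$

**Theorem 2 (sharpness).** *Let $X,Y$ be scalar fractional Brownian motions with the same $H\le1/2$. Let $h=1/n$ and $\tau(t)=\lceil nt\rceil/n$. There is $c_0>0$ such that, for each large $n$, some cost $c$ that is $2$-Lipschitz for the $L^2(dt)$ norm satisfies*
$$\mathcal T_\bullet(\mathbb X,\mathbb Y;c)-\mathcal T^\tau_\bullet(\mathbb X,\mathbb Y;c)\ge c_0h^H,\qquad \bullet\in\{\mathrm c,\mathrm{bc}\}.$$
*For $H=1/2$ and the uniform norm, the right side can be replaced by $c_0\sqrt{h\log(1/h)}$.*

So the rate $\sqrt h$ for type (I) is optimal, and so is the exponent for type (F) with $H\le1/2$. We do not claim optimality of the power of the logarithm, or of the exponent for $H>1/2$. Some regularity of the limits is necessary for any rate; see the end of Section 7.

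**Corollary 3 (discretization).** *Discretize each of $X,Y$ with step $1/n$. For type (I), use the Euler scheme. For a scalar fractional SDE with $b\in C^1_b$, $\sigma\in C^2_b$ and $\inf\sigma>0$, use the Wong–Zakai scheme of [JL]. Evaluate costs on linearly interpolated paths. Then, for every $L$-Lipschitz cost, the discrete-time causal and bicausal values differ from the continuous-time values by at most $CL\,r(1/n)$. The discrete-time and continuous-time adapted $p$-Wasserstein distances differ by at most $C\,r(1/n)$.*

For the causal problem we can also weaken the hypothesis of [JL] and dispense with the time shifts.

**Theorem 4 (causal stability without shifts).**

*(a) Let one of $\mathbb X,\mathbb Y$ be Brownian and the other arbitrary. Suppose that $\mathbb X^n\to\mathbb X$ and $\mathbb Y^n\to\mathbb Y$ in the adapted weak sense, and that (C) holds. Then*
$$\mathcal T^{\tau_n}_{\rm c}(\mathbb X^n,\mathbb Y^n;c_n)\to\mathcal T_{\rm c}(\mathbb X,\mathbb Y;c)$$
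*for every sequence of time shifts with $|\tau_n|\to0$, including $\tau_n=\mathrm{Id}$.*

*(b) Let $\mathbb X$ be regular and $\mathbb Y$ arbitrary. If $\widetilde{\mathcal{AW}}_p(\mathbb X',\mathbb X)+\widetilde{\mathcal{AW}}_p(\mathbb Y',\mathbb Y)+|\tau|<\varepsilon\le1$, then*
$$\mathcal D_p\big(\mathcal C_{\rm c}^\tau(\mathbb X',\mathbb Y'),\mathcal C_{\rm c}(\mathbb X,\mathbb Y)\big)\le C\,r_{\mathbb X}(\varepsilon).$$
*If instead $\mathbb Y$ is regular, the same holds with $r_{\mathbb Y}$.*

The bicausal analogue of (a) is false. Random walks converge to Brownian motion in the adapted weak sense, but the only bicausal coupling between them is the product [BBPSZ].

The main work is the bicausal case of Theorem 1. We carry a random error of fixed law from one time step to the next. This device goes back to Sakhanenko and is used in [Do, Section 3], where each step incurs an error in total variation. The new ingredient is Lemma 5, which makes each step exact.

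## 2. Composing couplings

For a coupling $\pi$, let $T_\pi g=E_\pi[g\mid\mathcal F_1]$ for $g\in L^\infty(\mathcal G_1)$. Conditional independence of $\mathcal G_t$ and $\mathcal F_1$ given $\mathcal F_s$ is equivalent to
$$T_\pi L^\infty(\mathcal G_t)\subset L^\infty(\mathcal F_s).$$
Glue a finite chain of couplings as a Markov chain. In either direction, the operator of the end-to-end coupling is the product of the individual operators. Hence composition preserves $\tau$-causality and $\tau$-bicausality, and lags add.

Composing along $\mathbb X\to\mathbb X'\to\mathbb Y'\to\mathbb Y$ and along $\mathbb X'\to\mathbb X\to\mathbb Y\to\mathbb Y'$ gives the shadow estimate of [EP] and [JL, Lemma 3.6]:
$$
\mathcal D_p\big(\mathcal C^\tau_\bullet(\mathbb X',\mathbb Y'),\mathcal C^\tau_\bullet(\mathbb X,\mathbb Y)\big)\le\mathcal{AW}^\tau_p(\mathbb X',\mathbb X)+\mathcal{AW}^\tau_p(\mathbb Y',\mathbb Y).\tag{1}
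$$

Likewise, nothing changes if we replace a process by one that can be bicausally coupled to it with equal paths. We may therefore add dummy coordinates and assume that both drivers have the same dimension $d$. By the Markov property, the results for type (I) also hold with the natural filtration of $X$.

## 3. Exact realization of one step

A *Brownian pair* in a filtration is a process $V=(V^1,V^2)$ such that each $V^i$ is a standard $d$-dimensional Brownian motion in that filtration. It need not be jointly Gaussian. Its law is a bicausal coupling of Wiener measures, because the future increments of each component are independent of the joint past.

For $\eta\in(0,1]$, let $\nu$ denote the probability measure on $\mathbb R^N$, and also its density, given by
$$\nu(z)\propto\exp\big(-\sqrt{1+\eta^2|z|^2}\big).$$
The density is smooth with bounded derivatives of all orders. Direct differentiation gives
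$$|\nabla\log\nu|\le\eta,\qquad \|\nabla^2\nu\|_{\rm op}\le2\eta^2\nu.\tag{2}$$

**Lemma 5.** *There is $\eta=\eta(d)>0$ with the following property. Let $\mu$ be any coupling of two standard Gaussian laws on $\mathbb R^d$, and let $\Lambda:\mathbb R^{2d}\to\mathbb R^N$ be linear with $\|\Lambda\|_{\rm op}\le1$. Then some filtered space carries a Brownian pair $V$ and a random vector $e\sim\nu$, measurable at time $0$, such that*
$$e+\Lambda V_1\sim\nu*\Lambda_\#\mu.$$
*The law $\mathsf S(\mu,\Lambda)$ of $(e,V)$ can be chosen Borel in $(\mu,\Lambda)$.*

*Proof.* We join $\nu$ to $\nu*\Lambda_\#\mu$ by an explicit curve of densities. We then show that this curve solves the Fokker–Planck equation of a Brownian pair with state-dependent correlation. In this proof, $C$ depends only on $d$.

**Step 1: coordinates.** Let $(\xi,\bar\xi)\sim\mu$. The assertion is invariant under separate orthogonal transformations of $\xi$ and $\bar\xi$, with $\Lambda$ and $V$ transformed accordingly. By the singular value decomposition, we may assume that $\Gamma=E[\xi\bar\xi^\top]$ is symmetric and positive semidefinite. Put
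$$D=\bar\xi-\xi,\qquad \xi(s)=\xi+sD,\qquad R=2(|\xi|+|\bar\xi|).$$
After a further orthogonal transformation, common to both vectors, we may also assume
$$E[e^{-R}DD^\top]=\operatorname{diag}(q_1,\dots,q_d),\qquad q_1\ge\dots\ge q_d\ge0.\tag{3}$$
By Cauchy–Schwarz, each exponential moment of $R$ is bounded uniformly in $\mu$.

**Step 2: an identity involving only mixed derivatives.** For $x\in\mathbb R^d$ and $u\in[0,1]$, let
$$P_{i,u}x=(0,\dots,0,ux_i,x_{i+1},\dots,x_d).$$
For a function $g$ on $\mathbb R^d\times\mathbb R^d$, define a symmetric matrix $\mathsf Q[g]$ and an antisymmetric matrix $\mathsf A[g]$ by
$$
\mathsf Q[g]=E\int_0^1\!\!\int_0^s g(\xi(u),\xi(s))\,DD^\top\,du\,ds,
$$
$$
\mathsf A_{ij}[g]=E\int_0^1\!\!\int_0^1 g\big(P_{i,u}\xi(s),P_{i,u}\xi(s)\big)\,\xi_i(s)D_j\,du\,ds\qquad(i<j).
$$
Every argument of $g$ here has norm at most $R$. Moreover,
$$\mathsf Q[1]=\tfrac12E[DD^\top]=I-\Gamma,\qquad \mathsf A_{ij}[1]=\tfrac12(\Gamma_{ij}-\Gamma_{ji})=0.\tag{4}$$
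In particular, $0\preceq\mathsf Q[1]\preceq I$.

Let $f(x,y)$ be smooth with bounded derivatives, and write $f_{ij}=\partial_{x_i}\partial_{y_j}f$. We claim that
$$Ef(\xi,\bar\xi)-Ef(\xi,\xi)=\sum_{i,j}(\mathsf A-\mathsf Q)_{ij}[f_{ij}].\tag{5}$$

Put $v(x)=(\nabla_yf)(x,x)$. Two applications of the fundamental theorem of calculus give
$$
f(\xi,\bar\xi)-f(\xi,\xi)=\int_0^1v(\xi(s))\cdot D\,ds-\sum_{i,j}\int_0^1\!\!\int_0^sf_{ij}(\xi(u),\xi(s))D_iD_j\,du\,ds.
$$
The last term gives the $\mathsf Q$ part of (5). For the first term, set $\phi(x)=\sum_i\int_0^1x_iv_i(P_{i,u}x)\,du$. Differentiating $\phi$ and telescoping $v_j$ give, respectively,
$$
\partial_j\phi(x)=v_j(P_{j,1}x)+\sum_{i<j}\int_0^1x_i(\partial_jv_i)(P_{i,u}x)\,du,
$$
$$
v_j(x)=v_j(P_{j,1}x)+\sum_{i<j}\int_0^1x_i(\partial_iv_j)(P_{i,u}x)\,du.
$$
Since $(\partial_iv_j-\partial_jv_i)(x)=(f_{ij}-f_{ji})(x,x)$, it follows that
$$
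E\int_0^1v(\xi(s))\cdot D\,ds=E[\phi(\bar\xi)-\phi(\xi)]+\sum_{i<j}\mathsf A_{ij}[f_{ij}-f_{ji}].
$$
The first expectation on the right vanishes, because $\xi$ and $\bar\xi$ have the same law. This proves (5).

**Step 3: the curve of densities.** From now on, $\partial_i$ and $\bar\partial_j$ denote derivatives in $z\in\mathbb R^N$ along the $i$-th and $(d+j)$-th columns of $\Lambda$. Define
$$\mathcal L=\tfrac12\sum_i(\partial_i+\bar\partial_i)^2,\qquad f_z(w)=\nu(z-\Lambda w),$$
$$
\psi(z)=Ef_z(\xi,\bar\xi)-Ef_z(\xi,\xi),\qquad \nu_t(z)=Ef_z(\sqrt t\,\xi,\sqrt t\,\xi)+t\,\psi(z).
$$
Then $\int\nu_t=1$, $\nu_0=\nu$ and $\nu_1=\nu*\Lambda_\#\mu$. By (2),
$$e^{-\eta|w|}\le f_z(w)/\nu(z)\le e^{\eta|w|},\qquad |\mathcal Lf_z(w)|\le C\eta^2f_z(w).\tag{6}$$
Since $e^{\eta s}-1\le\eta e^s$ for $s\ge0$, we get $|\nu_t/\nu-1|\le C\eta$. So for small $\eta$, each $\nu_t$ is a strictly positive probability density.

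The first term in $\nu_t$ is annihilated by $\partial_t-\mathcal L$, because $\xi$ is standard Gaussian. Applying (5) to $f_z$ gives
$$
(\partial_t-\mathcal L)\nu_t=\psi-t\mathcal L\psi=\sum_{i,j}\partial_i\bar\partial_j\,(\mathsf A-\mathsf Q)_{ij}[f_z-t\mathcal Lf_z].
$$
Define the following objects, all depending continuously on $(t,z)$:
$$G=\frac{f_z-t\mathcal Lf_z}{\nu_t(z)},\qquad A=\mathsf A[G],\qquad Q=\mathsf Q[G],\qquad\rho=I+A-Q.$$
The preceding equation becomes
$$\partial_t\nu_t=\tfrac12\sum_i(\partial_i^2+\bar\partial_i^2)\nu_t+\sum_{i,j}\partial_i\bar\partial_j(\rho_{ij}\nu_t).\tag{7}$$

**Step 4: $\rho$ is a contraction.** By (6) and the bound on $\nu_t/\nu$, for small $\eta$ and all $t,z,w$,
$$G(w)\ge\tfrac12e^{-|w|},\qquad |G(w)-1|\le C\eta\,e^{|w|}.$$
Together with (3) and (4), this yields
$$Q\succeq\tfrac14\operatorname{diag}(q_1,\dots,q_d),\qquad\|Q\|_{\rm op}\le1+C\eta.$$
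For $i<j$, use $\mathsf A[1]=0$ and Cauchy–Schwarz:
$$
|A_{ij}|=|\mathsf A_{ij}[G-1]|\le C\eta\,E[Re^R|D_j|]\le C\eta\,(E[R^2e^{3R}])^{1/2}\sqrt{q_j}.
$$
By antisymmetry and the ordering in (3), $|A_{ij}|\le C\eta\sqrt{\min(q_i,q_j)}$ for all $i,j$. Hence, for $x\in\mathbb R^d$,
$$|Ax|^2\le C\eta^2\,x^\top Qx,\qquad|Qx|^2\le(1+C\eta)\,x^\top Qx.$$
Fix $\eta=\eta(d)$ so small that these bounds imply $|(A-Q)x|^2\le2x^\top Qx$. Since $x^\top Ax=0$,
$$|\rho x|^2=|x|^2-2x^\top Qx+|(A-Q)x|^2\le|x|^2.$$

**Step 5: the process.** By Step 4, the matrix
$$\Sigma(t,z)=\begin{pmatrix}I&\rho\\ \rho^\top&I\end{pmatrix}$$
is bounded and positive semidefinite. Equation (7) is the Fokker–Planck equation with zero drift and diffusion matrix $\Lambda\Sigma\Lambda^\top$.

We use the superposition principle [Fi, Theorem 2.6]. It states that a weakly continuous probability solution of a Fokker–Planck equation with bounded Borel coefficients is the family of marginals of a solution of the corresponding martingale problem. By [KS, Proposition 5.4.6], we obtain a weak solution of
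$$d\zeta_t=\Lambda\Sigma(t,\zeta_t)^{1/2}d\beta_t,\qquad\zeta_t\sim\nu_t,$$
where $\beta$ is a $2d$-dimensional Brownian motion. Put $e=\zeta_0$ and $V=\int_0^\cdot\Sigma(t,\zeta_t)^{1/2}d\beta_t$. By Lévy's characterization, $V$ is a Brownian pair. Also $e+\Lambda V_1=\zeta_1\sim\nu_1$, as required.

**Step 6: measurability.** The laws of $(e,V^1,V^2)$ with the three prescribed marginals form a compact metrizable set. Independence of the future increments of $V^i$ from $(e,V|_{[0,t]})$ is preserved under weak limits. The terminal condition is closed jointly in the law and in $(\mu,\Lambda)$. So the admissible laws form a closed graph with nonempty compact sections. Such a graph has a Borel selector [Ke, Theorem 18.18]. ∎

We keep this value of $\eta$ from now on.

## 4. Concatenating the steps

Let $0=t_0<\dots<t_n=1$ be a grid with steps $h_k=t_k-t_{k-1}\le\delta$. For a path $W$, write $W^{(k)}=W|_{[0,t_k]}$ and $\Delta_kW=W_{t_k}-W_{t_{k-1}}$.

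**Proposition 6.** *Let $\pi$ be the law of a pair $W=(B^1,B^2)$ of $d$-dimensional Brownian motions such that each $\Delta_kB^i$ is independent of $W^{(k-1)}$. Let $\Lambda_k$ be $N\times2d$ matrices that are Borel functions of $W^{(k-1)}$, with $\|\Lambda_k\|_{\rm op}\le1$. Then some probability space carries $W\sim\pi$, random vectors $e_0,\dots,e_n$, and a Brownian pair $\tilde W=(\tilde B^1,\tilde B^2)$ in a filtration $(\mathcal K_t)$, such that for all $k$:*

1. *$W^{(k)}$ is $\mathcal K_{t_k}$-measurable;*
2. *$e_k\sim\nu$, and $e_k$ is independent of $W^{(k)}$;*
3. *$\Lambda_k(\Delta_k\tilde W-\Delta_kW)=\sqrt\delta\,(e_k-e_{k-1})$.*

*Proof.* We use the transfer theorem [Ka, Theorem 6.10]. For random elements of standard Borel spaces, it says the following. If $U$ and $U'$ have the same law, then for any $S'$ there is $S$, a function of $U$ and an independent uniform variable, such that $(U,S)$ has the law of $(U',S')$. Each application below uses a fresh uniform variable.

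Start with $e_0\sim\nu$. Suppose that the construction is complete up to $t_{k-1}$. Let $\mu_k$ be the conditional law under $\pi$ of $\Delta_kW/\sqrt{h_k}$ given $W^{(k-1)}$. By assumption, it is almost surely a coupling of standard Gaussians. Put $\Lambda_k^*=\sqrt{h_k/\delta}\,\Lambda_k$.

Given $W^{(k-1)}$, the vector $e_{k-1}$ has law $\nu$. By transfer, we can construct $V$ so that $(e_{k-1},V)$ has conditional law $\mathsf S(\mu_k,\Lambda^*_k)$ given $W^{(k-1)}$. Given $(W^{(k-1)},e_{k-1})$, the process $V$ is independent of everything constructed earlier. It therefore remains a Brownian pair when all earlier variables are included in its initial $\sigma$-field. Define
$$\tilde W_{t_{k-1}+sh_k}=\tilde W_{t_{k-1}}+\sqrt{h_k}\,V_s\quad(0\le s\le1),\qquad u_k=e_{k-1}+\delta^{-1/2}\Lambda_k\Delta_k\tilde W.$$

By Lemma 5, the pair $(W^{(k-1)},u_k)$ has the same law as
$$\big(W^{(k-1)},\ e+\delta^{-1/2}\Lambda_k\Delta_kW\big)\quad\text{under }(W,e)\sim\pi\otimes\nu.$$
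A second transfer extends $W^{(k-1)}$ to $W^{(k)}$ with the correct law. It also produces $e_k\sim\nu$, independent of $W^{(k)}$, with $u_k=e_k+\delta^{-1/2}\Lambda_k\Delta_kW$. This proves properties 2 and 3.

Let $\mathcal K_t$ be generated by $\tilde W|_{[0,t]}$ and by the pairs $(W^{(k)},e_k)$ with $t_k\le t$. For $t\in[t_{k-1},t_k)$, the increments of $\tilde B^i$ on $[t,t_k]$ are Brownian and independent of $\mathcal K_t$, by construction. Conditioning successively at later grid times shows that $\tilde B^i$ is a $(\mathcal K_t)$-Brownian motion. ∎

## 5. From drivers to solutions

From here on, $C$ may depend on $p$ and on the regular processes under consideration. It suffices to treat $p\ge2$.

### 5.1 Preliminary estimates

For type (I), $\|X\|_\infty$ has all moments and $\|X_t-X_s\|_{L^p}\le C|t-s|^{1/2}$. Also,
$$\Big\|\sup_{|t-s|\le2h}|X_t-X_s|\Big\|_{L^p}\le C\sqrt{h\log(2/h)}.\tag{8}$$
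To see (8), freeze $\sigma$ at the left end of each cell of a grid of step $h$. The frozen term is controlled by the modulus of continuity of $B$. The supremum of the remainder over one cell has $L^p$ norm at most $Ch$. Its maximum over all cells therefore has norm at most $Ch^{1-1/p}\le C\sqrt h$.

For fractional Brownian motion, the standard analogue of (8) has right side $Ch^H\sqrt{\log(2/h)}$. With $a=H-1/2$, the kernel is [NVV]
$$
k_H(t,s)=c_H\Big[(t/s)^a(t-s)^a-a\,s^{-a}\int_s^tu^{a-1}(u-s)^a\,du\Big],\qquad 0<s<t.\tag{9}
$$

**Lemma 7.** *Let $\alpha=\min(H,1-H)$ and $h\in(0,1]$.*

*(a) For each $t$, we can write $k_H(t,\cdot)=f+g$, where $\|f\|_{L^2[0,1]}\le Ch^\alpha$, the function $g$ has compact support in $(0,1)$, and its total variation is at most $Ch^{\alpha-1/2}$.*

*(b) Let $B,\tilde B$ be Brownian motions on one space such that $\|\tilde B_t-B_t\|_{L^q}\le C_0q\sqrt h$ for all $t$ and all $q\ge1$. Then the associated fractional Brownian motions satisfy*
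$$\big\|\,\|\tilde Z-Z\|_\infty\big\|_{L^p}\le Ch^\alpha\log(2/h),$$
*where $C$ may depend on $C_0$.*

*Proof.* (a) Each term in (9) is $s^{-|a|}$ or $(t-s)^{-|a|}$ times a monotone function of $s$ that is bounded uniformly in $t$. For $a\ge0$ this is immediate. For $a<0$, the two terms in the bracket are
$$(t-s)^a(s/t)^{|a|}\qquad\text{and}\qquad |a|\,s^a\int_1^{t/s}v^{a-1}(v-1)^a\,dv,$$
and the integral converges at both $1$ and $\infty$. Take $g=k_H(t,\cdot)\mathbf 1_{[h,t-h]}$, with $g=0$ if $t\le2h$. Both bounds follow because $\alpha=1/2-|a|$.

(b) Integration by parts gives
$$\tilde Z_t-Z_t=\int f\,d\tilde B-\int f\,dB-\int(\tilde B-B)\,dg.$$
Hence $\|\tilde Z_t-Z_t\|_{L^q}\le Cqh^\alpha$. Take $q=p+\log(2/h)$. The maximum over the at most $2/h$ points of $h\mathbb Z\cap[0,1]$ has $L^q$ norm at most $(2/h)^{1/q}Cqh^\alpha\le Ch^\alpha\log(2/h)$. Adding the moduli of continuity of $Z$ and $\tilde Z$ proves the claim. ∎

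### 5.2 Repairing a shifted bicausal coupling

**Proposition 8.** *Let $\mathbb X,\mathbb Y$ be regular and $|\tau|\le h\le1$. Every law in $\mathcal C^\tau_{\rm bc}(\mathbb X,\mathbb Y)$ lies within $p$-Wasserstein distance $Cr(h)$ of $\mathcal C_{\rm bc}(\mathbb X,\mathbb Y)$.*

*Proof.* Put $t_0=0$ and $t_k=\tau((t_{k-1}+h)\wedge1)$, stopping when $t_n=1$. The steps are at most $\delta=2h$, and $n\le2/h$. Each $t_k$ with $k\ge1$ lies in the range of $\tau$. So any $\tau$-bicausal coupling $\pi$ of the drivers satisfies the hypothesis of Proposition 6.

We choose $\Lambda_k$ block diagonal, with one block for each process. For type (F), the block is the identity. For type (I), it is $\sigma_k/\lambda_k$, where
$$\sigma_k=\sigma(t_{k-1},X_{t_{k-1}}),\qquad\lambda_k=1\vee\max_{i\le k}\|\sigma_i\|_{\rm op},$$
and similarly for $Y$.

Apply Proposition 6. Let $(X,Y)$ be driven by $W$, and $(\tilde X,\tilde Y)$ by $\tilde W$. The law of $(\tilde X,\tilde Y)$ belongs to $\mathcal C_{\rm bc}(\mathbb X,\mathbb Y)$. We estimate $\tilde X-X$; the argument for $Y$ is the same. Write $B,\tilde B$ for the first drivers and $e'_k$ for the first block of $e_k$.

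*Type (F).* Here $\tilde B_{t_k}-B_{t_k}=\sqrt\delta(e'_k-e'_0)$. Since $\nu$ has exponential tails, $\|e_k\|_{L^q}\le Cq$. Increments of either Brownian motion within a cell have $L^q$ norm at most $C\sqrt{qh}$. Lemma 7(b) and the Lipschitz property of $\Psi$ give the claim.

*Type (I).* Put $\lambda_0=0$. Property 3 and summation by parts give
$$
M_k:=\sum_{i=1}^k\sigma_i(\Delta_i\tilde B-\Delta_iB)=\sqrt\delta\Big(\lambda_ke'_k-\sum_{i=1}^k(\lambda_i-\lambda_{i-1})e'_{i-1}\Big).
$$
Let $S=\sum_{i=1}^n(\lambda_i-\lambda_{i-1})|e_{i-1}|$. By Jensen's inequality,
$$S^{2p}\le\lambda_n^{2p-1}\sum_i(\lambda_i-\lambda_{i-1})|e_{i-1}|^{2p}.$$
By property 2, $\lambda_i-\lambda_{i-1}$ is independent of $e_{i-1}$. Cauchy–Schwarz therefore gives
$$(ES^p)^2\le E[\lambda_n^{2p-1}]\,E[\lambda_n]\,E|e_0|^{2p}\le C.$$
The exponential tails also give $\|\max_k|e_k|\|_{L^{2p}}\le C\log(2/h)$. Hence
$$\max_k\|M_k\|_{L^p}\le C\sqrt h,\qquad\big\|\max_k|M_k|\big\|_{L^p}\le C\sqrt h\log(2/h).\tag{10}$$

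Let $U_k=\tilde X_{t_k}-X_{t_k}$, and let $\underline s$ be the last grid point not exceeding $s$. Then
$$
\begin{aligned}
U_k-M_k={}&\int_0^{t_k}\big(b(s,\tilde X_s)-b(s,X_s)\big)ds+\int_0^{t_k}\big(\sigma(s,\tilde X_s)-\sigma(\underline s,X_{\underline s})\big)d\tilde B_s\\
&-\int_0^{t_k}\big(\sigma(s,X_s)-\sigma(\underline s,X_{\underline s})\big)dB_s.
\end{aligned}
$$
The first stochastic integral is a $(\mathcal K_t)$-martingale, by property 1. The second is a martingale in the filtration of $B$. Applying the Burkholder–Davis–Gundy inequality to each separately gives
$$E\max_{j\le k}|U_j-M_j|^p\le Ch^{p/2}+C\sum_{j=1}^kh_j\,E|U_{j-1}|^p.$$
By the first bound in (10) and the discrete Gronwall lemma, $E\max_k|U_k-M_k|^p\le Ch^{p/2}$.

It follows that $\sup_t\|\tilde X_t-X_t\|_{L^p}\le C\sqrt h$. This gives the $L^2(\kappa)$ bound by Minkowski's inequality. The uniform bound follows from (8) and the second bound in (10). ∎

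### 5.3 Delaying a driver

Let $\beta$ be a Brownian motion independent of $B$, and put
$$B^\varepsilon_t=\beta_{t\wedge\varepsilon}+B_{(t-\varepsilon)^+}.$$
This is a Brownian motion. The law of $(B,B^\varepsilon)$ is a coupling of Wiener space with itself that has lag $-\varepsilon$. We call it the *delay coupling*. For a Brownian process $X=\Phi(B)$, write $X^\varepsilon=\Phi(B^\varepsilon)$.

**Lemma 9.** *As $\varepsilon\to0$, $\|X^\varepsilon-X\|_\infty\to0$ in probability. If $\mathbb X$ is regular, then $(E\|X^\varepsilon-X\|^p)^{1/p}\le Cr_{\mathbb X}(\varepsilon)$ for $\varepsilon\in(0,1]$.*

*Proof.* Almost surely $B^\varepsilon\to B$ uniformly, and all these processes have the same law. By Lusin's theorem, $\Phi$ is uniformly continuous on a compact set of Wiener measure arbitrarily close to one. This proves the first claim.

For type (F), apply Lemma 7(b), using $\|B^\varepsilon_t-B_t\|_{L^q}\le C\sqrt{q\varepsilon}$.

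For type (I), the process $X^\varepsilon_{\varepsilon+\cdot}$ solves the equation driven by $B$ with coefficients shifted in time by $\varepsilon$. Its initial value is independent of $B$ and within $C\sqrt\varepsilon$ of $x_0$ in $L^p$. Gronwall's lemma gives
$$\Big\|\sup_{t\le1-\varepsilon}|X^\varepsilon_{t+\varepsilon}-X_t|\Big\|_{L^p}\le C\sqrt\varepsilon.$$
The increment bound and (8) finish the proof. ∎

## 6. Proofs of the upper bounds

**Proof of Theorem 1.** We have $\mathcal C_\bullet(\mathbb X,\mathbb Y)\subset\mathcal C^\tau_\bullet(\mathbb X,\mathbb Y)$. By (1), it suffices to show that every law in the larger set is within $Cr(h)$ of the smaller set.

For $\bullet=\mathrm{bc}$, this is Proposition 8. A $\tau$-causal coupling has lag $h$. Precomposing it with the delay coupling of lag $-h$ makes it causal. By Lemma 9, this moves the law of the pair by at most $Cr_{\mathbb X}(h)$.

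The bound on values follows because $\gamma\mapsto\int c\,d\gamma$ is $L$-Lipschitz for the $1$-Wasserstein distance. ∎

**Proof of Theorem 4.** (b) Choose a coupling of $\mathbb X$ with $\mathbb X'$ and one of $\mathbb Y$ with $\mathbb Y'$, whose two-sided lags and $L^p$ costs sum to at most $\varepsilon-|\tau|$.

Given a $\tau$-causal coupling from $\mathbb X'$ to $\mathbb Y'$, compose along $\mathbb X\to\mathbb X'\to\mathbb Y'\to\mathbb Y$. Given a causal coupling from $\mathbb X$ to $\mathbb Y$, compose along $\mathbb X'\to\mathbb X\to\mathbb Y\to\mathbb Y'$. In each chain, insert the delay coupling of lag $-\varepsilon$ at the regular process.

The total lag is at most zero. So the resulting coupling is causal, and hence also $\tau$-causal. By Lemma 9, the law of the pair moves by at most $\varepsilon+Cr_{\mathbb X}(\varepsilon)$, or by $\varepsilon+Cr_{\mathbb Y}(\varepsilon)$ if the delay is inserted at $\mathbb Y$. The term $\varepsilon$ is absorbed into the constant.

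(a) Repeat this argument with $\|\cdot\|_\infty\wedge1$, using the first assertion of Lemma 9. It shows that
$$\mathcal C^n:=\mathcal C_{\rm c}^{\tau_n}(\mathbb X^n,\mathbb Y^n)\longrightarrow\mathcal C:=\mathcal C_{\rm c}(\mathbb X,\mathbb Y)$$
in the Hausdorff distance of a metric for weak convergence.

The set $\mathcal C$ is weakly compact [JL, Proposition 3.2 and the proof of Corollary 3.3]. So every sequence $\gamma_n\in\mathcal C^n$ has a subsequence converging to some $\gamma\in\mathcal C$. Conversely, every $\gamma\in\mathcal C$ is the limit of such a sequence. Whenever $\gamma_n\to\gamma$, Skorokhod's representation and (C) give $\int c_n\,d\gamma_n\to\int c\,d\gamma$. Hence the infima converge. ∎

**Proof of Corollary 3.** We first check that the scalar equation $dX=b\,dt+\sigma\circ dZ$ is of type (F). Put $F(t,x)=\int_0^x\sigma(t,y)^{-1}dy$. For smooth drivers, $\zeta_t=F(t,X_t)$ solves $d\zeta=\hat b(t,\zeta)\,dt+dZ$, where
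$$\partial_\zeta\hat b=\partial_xb-(b\,\partial_x\sigma+\partial_t\sigma)/\sigma$$
is bounded. By continuity of the Doss–Sussmann solution map, the same equation holds for continuous drivers. The inverse of $F(t,\cdot)$ is Lipschitz uniformly in $t$. Gronwall's lemma now shows that $X=\Psi(Z)$ with $\Psi$ Lipschitz. It also gives
$$|X_t-X_s|\le C|Z_t-Z_s|+C(1+\|Z\|_\infty)|t-s|.\tag{11}$$

Let $h=1/n$ and $\tau(t)=\lceil nt\rceil/n$. Let $\mathbb X^n$ be the linearly interpolated scheme, with information at time $t$ given by the first $\lceil nt\rceil$ Brownian increments. For such processes, $\tau$-(bi)causality is exactly discrete-time (bi)causality.

Using the same Brownian motion for $\mathbb X^n$ and $\mathbb X$ gives a $\tau$-bicausal coupling, because future increments are independent of the past. So $\mathcal{AW}_p^\tau(\mathbb X^n,\mathbb X)$ is at most the strong error of the scheme. For the Euler scheme, this is at most $Cr_{\mathbb X}(h)$, by the standard strong error bound and (8).

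In the scheme of [JL], the driver $Z^n$ interpolates the conditional expectations of $Z_{kh}$ given the Brownian increments. The scheme consists of the grid values of $\Psi(Z^n)$. The error $Z_{kh}-Z^n_{kh}$ is centered Gaussian, and its standard deviation is the $L^2$ distance from $k_H(kh,\cdot)$ to the step functions on the grid. By Lemma 7(a), this distance is at most
$$\|f\|_{L^2}+\sqrt h\,\mathrm{TV}(g)\le Ch^\alpha.$$
The Gaussian maximal inequality, the modulus of continuity of $Z$, the Lipschitz property of $\Psi$ and (11) give a strong error of at most $Cr_{\mathbb X}(h)$.

Now apply Theorem 1. For the last assertion, note that $\gamma\mapsto(\int\|x-y\|^pd\gamma)^{1/p}$ is $1$-Lipschitz for the $p$-Wasserstein distance. ∎

## 7. Proof of Theorem 2

Let $\pi^*$ be the coupling in which $B^2$ is obtained from $B^1$ by exchanging the increments on the two halves of each cell $[kh,(k+1)h]$. At grid times the two drivers generate the same $\sigma$-field, so $\pi^*$ is $\tau$-bicausal. It suffices to find a cost that separates $\pi^*$ from all causal couplings.

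Fix $\theta\in(0,1/8]$ and put $u=\theta h$. Define
$$J=[\tfrac12,1]\cap\bigcup_{k=0}^{n-1}\big[kh+\tfrac h4,\ kh+\tfrac{3h}8\big],$$
$$\ell_t(x,y)=(x_{t+h/2+u}-x_{t+h/2})-(y_{t+u}-y_t),\qquad c(x,y)=\int_J|\ell_t(x,y)|\,dt.$$
The cost $c$ is $2$-Lipschitz for the $L^2(dt)$ norm. For large $n$, the set $J$ has measure at least $1/32$. In what follows, $C$ and $c_1>0$ depend only on $H$.

*Causal couplings.* Let $t\in J$ and $t'=t+h/2$. Then $\ell_t$ is the sum of
$$\int_{t'}^{t'+u}k_H(t'+u,s)\,dB^1_s$$
and a variable determined by the joint past at time $t'$. By causality, the integral is independent of that past. By (9), it is centered Gaussian with standard deviation at least a constant multiple of $u^H$. Hence
$$E|\ell_t|\ge c_1\theta^Hh^H.$$

*The coupling $\pi^*$.* Since $a=H-1/2\le0$, formula (9) gives
$$|\partial_tk_H(t,s)|=c_H|a|(t/s)^a(t-s)^{a-1}\le C(t-s)^{a-1},$$
$$k_H(t,s)=c_H(t-s)^a+O\big((t-s)^{a+1}\big)\qquad(s\ge1/4).$$
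Consider $Z_{t+u}-Z_t$ for $t\ge1/2$. By the first bound, the noise before time $t-h/4$ contributes at most $Cuh^{H-1}$ in $L^2$. By the second, replacing $k_H$ by the convolution kernel $c_H(t-s)^a$ on the window $[t-h/4,t+u]$ costs at most $Ch^{H+1}$.

For $t\in J$, this window lies in the first half of a cell, and its translate by $h/2$ lies in the second half. So under $\pi^*$ the two convolution terms in $\ell_t$ cancel exactly. Thus
$$E_{\pi^*}|\ell_t|\le C(\theta+h)h^H.$$
Choose $\theta$ with $C\theta\le c_1\theta^H/4$. Then take $n$ so large that $Ch\le c_1\theta^H/4$. Integrating over $J$ proves the first claim.

For $H=1/2$, use $c=\max_{0\le k<n}|\ell_{kh+h/4}|$, which is $2$-Lipschitz for the uniform norm. It vanishes under $\pi^*$. Under any causal coupling, successive conditioning gives
$$P(c\le x)\le P(|N(0,u)|\le x)^n.$$
So $Ec$ is at least the expected maximum of $n$ independent copies of $|N(0,u)|$. This is at least $c_0\sqrt{h\log n}$. ∎

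**Remark (no rate without regularity).** Let $X$ and $Y$ be Brownian motions run with a continuous, strictly increasing deterministic clock $\omega$, with $\omega(0)=0$, in their natural filtrations. Choose $s$ with $\omega(s)=\omega(h)/2$, and take the cost $|x_h-x_s-y_s|$. Exchanging the two halves of $[0,\omega(h)]$ shows that the shifted values are zero. The unshifted values are at least $\sqrt{\omega(h)/\pi}$. This can tend to zero arbitrarily slowly, so no rate holds in the full generality of [JL].
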